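\documentclass[11pt,letterpaper,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[]{Martingale optimal transport with stopping: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{martingale optimal transport, optimal stopping, concave envelope,
viscosity solutions, gambler's ruin}
\subjclass[2020]{60G40, 93E20, 49L25, 52A41}

\begin{abstract}
  We give an elementary proof of the theorem of Bayraktar, Cox and Stoev on
  martingale optimal transport with stopping. It states that, for a terminal law
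  with finitely many atoms, the value function is the concave envelope of the cost
  and is the only continuous viscosity solution of a Dirichlet obstacle problem.
  We write the initial law as an optimal mixture and move weight between two of its
  components at a time. This gives both an optimal control and the subsolution
  property. Uniqueness follows by testing with quadratic polynomials. The proof
  needs no stochastic Perron's method, dynamic programming or general comparison
  theorem.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a short and self-contained proof of the main
theorem of Bayraktar, Cox and Stoev \cite{BCS}. For a continuous cost function
$f:\mathbb{R}\to\mathbb{R}$, a horizon $T>0$ and a law $\mu$, they study the problem
\begin{align}\label{origprob}
  \sup_{M:\,M_T\sim\mu}\;\sup_{\tau\le T}\;\mathbb{E}[f(M_\tau)],
\end{align}
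where $M$ is a continuous martingale in a Brownian filtration and $\tau$ is a
stopping time. When $\mu$ has finitely many atoms they recast \eqref{origprob} as a
recursive family of controller-stopper problems on simplices. Theorem~3.1 of
\cite{BCS} says that each value function is the unique continuous viscosity solution
of an obstacle problem, and that it is the concave envelope of the cost as a function
of the weights of the atoms.

The formulation in \cite{BCS} uses the measure-valued martingales of Cox and
K\"allblad \cite{CoxKal}, for which Cox et al.\ \cite{CKLS} later developed a general
control theory. The proof in \cite{BCS} starts from the equation. Viscosity
semisolutions are built by the stochastic Perron's method, their boundary values are
identified, and the comparison principle of Oberman and Ruan \cite{ObeRua} shows that
they coincide. The envelope enters at the end through the results of Oberman
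\cite{Obe}. Section~4 of \cite{BCS} also sketches a direct verification of the
envelope formula, in which the state moves along one line until it is stopped or
reaches the boundary. This requires the envelope to be affine along the whole line
travelled, which is not automatic (see Section~\ref{sec:example} below), and it does
not address the equation. We are not aware of another complete proof of the theorem.

Here we start from the envelope. Its value at a point $z$ is attained by a finite
mixture $z=\sum_i p^iy_i$. We regard the weights $p^i$ as the fortunes of gamblers who
play fair games, two at a time, until one of them holds everything. The barycenter
then follows an admissible control, and optional stopping shows that this control is
optimal. The same transfer of weight between two components shows that the envelope
is a subsolution. For uniqueness we compare an arbitrary solution with the envelope
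rather than with a second solution, and for this quadratic test functions suffice.
Apart from Jensen's inequality and basic facts on Brownian integrals, we use two
textbook results: the convex hull of a compact subset of $\mathbb{R}^d$ is compact,
and a finite concave function on a convex set has a supporting affine function at
each point of the relative interior \cite[Theorems 17.2 and 23.4]{Roc}.

The result, Theorem~\ref{maintheorem}, is due to \cite{BCS}, and each device in our
proof has a precedent. Our contribution is to combine them so that the machinery above
is not needed. Attaining a concave envelope by splitting a probability vector goes
back to Aumann and Maschler \cite{AumMas}; see Beiglb\"ock and Nutz \cite{BeiNut} for
the related link with martingale inequalities. A game between two coordinates, with
the others frozen, is the reflection coupling of Aldous and Shkolnikov
\cite[Section~2.3]{AldShk}. The concavity of supersolutions is due to Alvarez, Lasry
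and Lions \cite[Lemma~1]{ALL} and the equation for the envelope to Oberman \cite{Obe}.
Flat directions of envelopes and a formal control interpretation are discussed by
Oberman and Silvestre \cite{ObeSil}, and a quadratic perturbation like ours appears in
\cite{ObeRua}. The continuity argument in Lemma~\ref{lemmaenv} is the classical one
for polytopes \cite{GKR}. We prove everything that we need from these works.

The note has the following layout. Section~\ref{sec:pf} sets up the controller-stopper
problems and the envelope. Section~\ref{sec:main} states and proves the theorem.
Section~\ref{sec:example} illustrates the construction on a call spread, and the
appendix returns to \eqref{origprob}.

\section{Problem formulation}\label{sec:pf}
Fix atoms $x_0<\dots<x_N$ and put $\mathbf{x}=(x_0,\dots,x_N)$. We identify a law on
these atoms with its vector of weights $z=(z^0,\dots,z^N)$ and set
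$\bar f(z):=f(\mathbf{x}\cdot z)$. Only the continuity of $\bar f$ will matter in the
proof of the theorem. For a nonempty $\alpha\subseteq\{0,\dots,N\}$ let
\begin{align*}
  \Delta_\alpha&:=\Big\{z\in\mathbb{R}^{N+1}_{\ge0}:
     \sum_j z^j=1,\ z^j=0\text{ for }j\notin\alpha\Big\},\\
  H_\alpha&:=\Big\{w\in\mathbb{R}^{N+1}:
     \sum_j w^j=0,\ w^j=0\text{ for }j\notin\alpha\Big\}.
\end{align*}
If $|\alpha|=k+1$, deleting the zero coordinates turns $\Delta_\alpha$ into the simplex
$\Delta^{k+1}$ of \cite{BCS}. Interiors, boundaries and derivatives are always taken
in the affine hull of $\Delta_\alpha$, whose space of directions is $H_\alpha$.

Let $W$ be a one-dimensional Brownian motion with respect to a filtration satisfying
the usual conditions, and let $\mathcal{T}$ be the set of stopping times. Fix $0<c<1$.
For $|\alpha|\ge2$, let $\mathcal{A}^\alpha_c$ be the set of progressively measurable
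$H_\alpha$-valued processes $\mathbf{w}$ with $c\le\norm{\mathbf{w}_t}<1$. Given
$z\in\Delta_\alpha$ and $\mathbf{w}\in\mathcal{A}^\alpha_c$, the state and its exit time
are
\begin{align*}
  \xi_t:=z+\int_0^t\mathbf{w}_s\,dW_s,\qquad
  \sigma:=\inf\{t\ge0:\xi_t\notin\interior(\Delta_\alpha)\}.
\end{align*}
The stopped process $\xi_{t\wedge\sigma}$ is a martingale in $\Delta_\alpha$. The It\^o
isometry gives $c^2\,\mathbb{E}[t\wedge\sigma]\le1$, so $\sigma<\infty$ a.s.

The value functions are defined by recursion on $|\alpha|$. For $\alpha=\{j\}$ we put
$V_\alpha:=f(x_j)$. For $|\alpha|\ge2$ and $z\in\Delta_\alpha$ we put
\begin{align}\label{value}
  V_\alpha(z):=\sup_{\mathbf{w}\in\mathcal{A}^\alpha_c}\;\sup_{\tau\in\mathcal{T}}\;
  \mathbb{E}\big[g(\xi_\sigma)I_{\{\sigma\le\tau\}}
     +\bar f(\xi_\tau)I_{\{\sigma>\tau\}}\big],
\end{align}
where the reward on the boundary is the value of the smaller problem,
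\begin{align}\label{gdef}
  g(y):=V_{\alpha(y)}(y),\qquad \alpha(y):=\{j:y^j>0\},\qquad y\in\partial\Delta_\alpha.
\end{align}
The induction in Section~\ref{sec:main} shows that $g$ is continuous, so the
expectation is well defined. This is the function in equation (3.1) of \cite{BCS}. The
values of the control after $\sigma$ play no role. In \cite{BCS} the filtration comes
from a time change and may vary with the control. This makes no difference, because
our upper bound holds in every filtration and our optimal strategy is a functional of
$W$ alone.

We now introduce the envelope. A \emph{splitting} of a probability vector $z$ is a
representation $z=\sum_{i=1}^np^iy_i$ with distinct probability vectors
$y_1,\dots,y_n$ and positive weights $p^i$ that sum to one. If $z\in\Delta_\alpha$,
then every $y_i$ lies in $\Delta_\alpha$, since coordinates are nonnegative. Define
\begin{align}\label{udef}
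  u(z):=\sup\Big\{\sum_ip^i\bar f(y_i):\ z=\sum_ip^iy_i\text{ is a splitting}\Big\}.
\end{align}
Allowing zero weights or repeated points does not change this supremum.

\begin{lemma}\label{lemmaenv}
  The supremum in \eqref{udef} is attained. On each $\Delta_\alpha$ the function $u$ is
  continuous and is the concave envelope of $\bar f|_{\Delta_\alpha}$, that is, its
  smallest concave majorant.
\end{lemma}
\begin{proof}
  Let $C$ be the convex hull of the graph of $\bar f|_{\Delta_\alpha}$, so that
  $u(z)=\sup\{r:(z,r)\in C\}$ on $\Delta_\alpha$. Since $C$ is compact and convex, the
  supremum is attained and $u$ is upper semicontinuous and concave. By \eqref{udef},
  $u\ge\bar f$ and every concave majorant of $\bar f$ dominates $u$.

  For lower semicontinuity fix $z\in\Delta_\alpha$ and $0<\varepsilon<1$. Every
  $y\in\Delta_\alpha$ close to $z$ satisfies $y\ge(1-\varepsilon)z$ coordinatewise. Hence
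  $y=(1-\varepsilon)z+\varepsilon y'$ with $y'\in\Delta_\alpha$, and
  $u(y)\ge(1-\varepsilon)u(z)+\varepsilon\min_{\Delta_\alpha}\bar f$.
\end{proof}

A splitting that attains \eqref{udef} is called \emph{optimal}. The next lemma, proved
in the appendix, is not used in the proof of the theorem. It shows that the link between
\eqref{origprob} and \eqref{value} can also be obtained without the reductions in
Section~2 of \cite{BCS}.

\begin{lemma}\label{lemmamot}
  If $\mu=\sum_jz^j\delta_{x_j}$, then the value of \eqref{origprob} is $u(z)$.
\end{lemma}

\section{Viscosity characterization of the value function using optimal
splittings}\label{sec:main}
Fix $\alpha$ with $|\alpha|\ge2$ and write $\Delta=\Delta_\alpha$ and $H=H_\alpha$. For a
symmetric matrix $A$ let
\begin{align*}
  F(A):=-\sup\big\{\tfrac12w'Aw:\ w\in H,\ c<\norm{w}<1\big\}.
\end{align*}
The Dirichlet obstacle problem of \cite{BCS} reads
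\begin{align}
  \label{viscosity}
  \min\{F(D^2v),\,v-\bar f\}&=0\quad\text{on}\quad\interior(\Delta),\\
  \label{boundarycond}
  v&=g\quad\text{on}\quad\partial\Delta.
\end{align}

\begin{theorem}[{\cite[Theorem 3.1]{BCS}}]\label{maintheorem}
  The value function $V_\alpha$ in \eqref{value} equals $u$, the concave envelope of
  $\bar f$ on $\Delta$. It is continuous on $\Delta$, it is a viscosity solution of
  \eqref{viscosity} satisfying \eqref{boundarycond}, and it is the only function with
  these three properties.
\end{theorem}

In \cite{BCS} the envelope property is also written in the coordinates obtained by
dropping the last weight. That form is equivalent, since affine bijections preserve
concave envelopes.

\subsection{Proof of Theorem \ref{maintheorem}}
We first recall the notion of solution.

\begin{definition}
  A continuous $v:\Delta\to\mathbb{R}$ is a viscosity subsolution (resp.\ supersolution)
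  of \eqref{viscosity} if
  \begin{align*}
    \min\{F(D^2\varphi(z)),\,v(z)-\bar f(z)\}\le0\qquad(\text{resp. }\ge0)
  \end{align*}
  whenever $\varphi$ is $C^2$ and $v-\varphi$ has a local maximum (resp.\ minimum) at
  $z\in\interior(\Delta)$. It is a viscosity solution if it is both.
\end{definition}

By rescaling $w$ we see that $F(A)\ge0$ if and only if $w'Aw\le0$ for all $w\in H$, and
that $F(A)\le0$ as soon as $w'Aw\ge0$ for one nonzero $w\in H$. The following assumption
will be supplied by induction.

\begin{assumption}\label{assbdry}
  We have $g=u$ on $\partial\Delta$.
\end{assumption}

\begin{proposition}\label{propvalue}
  Under Assumption \ref{assbdry}, $V_\alpha=u$ on $\Delta$.
\end{proposition}
\begin{proof}
  On $\partial\Delta$ we have $\sigma=0$, so $V_\alpha=g=u$. Fix $z\in\interior(\Delta)$
  and let $R$ denote the random variable inside the expectation in \eqref{value}. For any
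  $\mathbf{w}$ and $\tau$ we have $R\le u(\xi_{\sigma\wedge\tau})$. Jensen's inequality
  and optional stopping give
  $\mathbb{E}[R]\le u(\mathbb{E}[\xi_{\sigma\wedge\tau}])=u(z)$.

  For the converse take an optimal splitting $z=\sum_{i=1}^np_0^iy_i$ and a constant
  $\kappa\in(c,1)$. We let the weights evolve in $n-1$ consecutive rounds, starting at
  time $0$. At the start of a round let $i<j$ be the first two indices with positive
  weight. During the round keep the other weights fixed and set
  \begin{align}\label{round}
    dp^i_t=-dp^j_t=\frac{\kappa}{\norm{y_i-y_j}}\,dW_t,\qquad
    \mathbf{w}_t=\kappa\,\frac{y_i-y_j}{\norm{y_i-y_j}}.
  \end{align}
  The round ends when $p^i$ or $p^j$ reaches zero. This happens in finite time, because
  Brownian motion leaves every bounded interval, and it removes exactly one positive
  weight, because $p^i+p^j$ stays constant. Let $\tau$ be the end of the last round, with
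  $\tau=0$ if $n=1$. From $\tau$ on, freeze the weights and let $\mathbf{w}$ be a fixed
  vector of $H$ of norm $\kappa$.

  Then $\mathbf{w}\in\mathcal{A}^\alpha_c$, and $p_t$ is a martingale with values in the
  probability vectors. By \eqref{round} we have $\xi_t=\sum_ip^i_ty_i$ for $t\le\tau$. We
  claim that
  \begin{align*}
    R\ge\sum_ip^i_{\sigma\wedge\tau}\,\bar f(y_i).
  \end{align*}
  On $\{\sigma\le\tau\}$ this follows from $R=u(\xi_\sigma)$ and \eqref{udef}. On
  $\{\sigma>\tau\}$ it is an equality, because one of the weights $p^i_\tau$ equals one.
  Optional stopping now gives $\mathbb{E}[R]\ge\sum_ip_0^i\bar f(y_i)=u(z)$.
\end{proof}

\begin{proposition}\label{propsol}
  The function $u$ is a viscosity solution of \eqref{viscosity}.
\end{proposition}
\begin{proof}
  Let $z\in\interior(\Delta)$ and let $\varphi$ be $C^2$ with $\varphi(z)=u(z)$. Suppose
  first that $\varphi\le u$ near $z$. For $w\in H$ and small $s$, concavity of $u$ gives
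  $\varphi(z+sw)+\varphi(z-sw)\le2\varphi(z)$, so $w'D^2\varphi(z)w\le0$. Thus
  $F(D^2\varphi(z))\ge0$. Since $u\ge\bar f$, the function $u$ is a supersolution.

  Suppose now that $\varphi\ge u$ near $z$. We may assume that $u(z)>\bar f(z)$, and then
  an optimal splitting of $z$ has at least two points. Put $w:=y_1-y_2\ne0$. For small
  $|s|$, moving weight $s$ from $y_2$ to $y_1$ gives a splitting of $z+sw$. Therefore
  \begin{align*}
    \varphi(z+sw)\ge u(z+sw)\ge\varphi(z)+s\big(\bar f(y_1)-\bar f(y_2)\big).
  \end{align*}
  Adding these inequalities for $s$ and $-s$ yields $w'D^2\varphi(z)w\ge0$. Thus
  $F(D^2\varphi(z))\le0$, and $u$ is a subsolution.
\end{proof}

\begin{proposition}\label{propunique}
  Let $v:\Delta\to\mathbb{R}$ be continuous.
  \begin{enumerate}
    \item[(i)] If $v$ is a subsolution and $v\le u$ on $\partial\Delta$, then $v\le u$.
    \item[(ii)] If $v$ is a supersolution, then $v\ge u$.
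  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Fix $z\in\interior(\Delta)$ and an affine function $\ell\ge u$ with $\ell(z)=u(z)$.
  For $\varepsilon>0$ put $\varphi:=\ell-\varepsilon\norm{\cdot}^2$, and let $y$ maximize
  $v-\varphi$ over $\Delta$. If $y\in\partial\Delta$, then $v(y)\le u(y)$. Otherwise
  $F(D^2\varphi)=\varepsilon c^2>0$ forces $v(y)\le\bar f(y)$. In both cases
  $v(y)\le\ell(y)$, and so
  \begin{align*}
    v(z)-u(z)\le(v-\varphi)(z)\le(v-\varphi)(y)\le\varepsilon\norm{y}^2\le\varepsilon.
  \end{align*}
  Now let $\varepsilon\downarrow0$.

  (ii) By Lemma \ref{lemmaenv} it is enough to show that $v$ is a concave majorant of
  $\bar f$. By continuity it is enough to do so on $\interior(\Delta)$. Given an interior
  point $z$, let $z_K$ minimize $v+K\norm{\cdot-z}^2$ over $\Delta$. Then $z_K\to z$ as
  $K\to\infty$, and for large $K$ the supersolution property gives
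  $v(z_K)\ge\bar f(z_K)$. Hence $v(z)\ge\bar f(z)$.

  Suppose that $v$ is not concave. Then there are interior points $a\ne b$, a point $z$
  between them and an affine function $\ell$ such that $h:=v-\ell$ is positive at $a$ and
  $b$ and negative at $z$. Write the points of the affine hull of $\Delta$ as
  $a+t(b-a)+q$, with $q\in H$ orthogonal to $b-a$. Choose $\delta>0$ so small that the
  cylinder $Q:=\{0\le t\le1,\ \norm{q}\le\delta\}$ lies in $\interior(\Delta)$ and $h>0$
  on its two ends. Put
  \begin{align*}
    \varphi:=\ell-\varepsilon\,t(1-t)-K\norm{q}^2,\qquad\text{where}\quad
    \varepsilon:=-h(z)>0\quad\text{and}\quad K\delta^2>\max_Q|h|.
  \end{align*}
  Then $v-\varphi=h+\varepsilon t(1-t)+K\norm{q}^2$ is positive on $\partial Q$ and
  negative at $z$, so it has a local minimum inside $Q$. The supersolution property gives
  $F(D^2\varphi)\ge0$ there. This is impossible, because
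  $(b-a)'D^2\varphi\,(b-a)=2\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
  We show by induction on $|\alpha|$ that $V_\alpha=u$ on $\Delta_\alpha$. For $|\alpha|=1$
  this holds by definition. For $|\alpha|\ge2$, the induction hypothesis and \eqref{gdef}
  give Assumption \ref{assbdry}, and Proposition \ref{propvalue} completes the step.

  By Lemma \ref{lemmaenv}, $V_\alpha=u$ is continuous and is the concave envelope of
  $\bar f$. It satisfies \eqref{boundarycond} because $g=u$ on $\partial\Delta$, and it
  solves \eqref{viscosity} by Proposition \ref{propsol}. Any continuous viscosity solution
  satisfying \eqref{boundarycond} equals $u$ by Proposition \ref{propunique}.
\end{proof}

\begin{remark}
  Uniqueness among continuous functions persists if \eqref{boundarycond} is imposed only
  in the generalized sense of \cite[Definition 7.4]{CIL}. Part (ii) of Proposition
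  \ref{propunique} uses no boundary condition. In part (i), at a maximizer
  $y\in\partial\Delta$ the generalized condition reads
  $\min\{F(D^2\varphi),v(y)-\bar f(y),v(y)-g(y)\}\le0$, which again gives $v(y)\le\ell(y)$.
\end{remark}

\begin{remark}
  In Section~2 of \cite{BCS} a control also drives the clock
  $\int_0^t(1-\norm{\mathbf{w}_s}^2)\,ds$, which measures the original time and is limited
  by $T$. Retaining this limit does not affect the lower bound. In \eqref{round} replace
  $\kappa$ by $\kappa_t=(1-\delta e^{-t})^{1/2}$ with $0<\delta<\min\{T,1-c^2\}$. The rounds
  still end, since $\int\kappa_t\,dW_t$ has unbounded quadratic variation, and the clock
  stays below $\delta$.
\end{remark}

\section{Examples}\label{sec:example}
The proof gives a way to solve particular problems. Suppose that an affine function
$\ell\ge\bar f$ agrees with $\bar f$ at $y_1,\dots,y_n$. Then $u=\ell$ on the convex hull
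of these points, every splitting into them is optimal, and \eqref{round} is an optimal
control.

\subsection{Call option spread}
As in \cite[Section~4.1]{BCS}, take $\mathbf{x}=(-1,0,1)$ and
$f(s)=(s-K_1)^+-(s-K_2)^+$. We consider the case $-1<K_1<0<K_2<1$ and write
$z=(1-\beta-\gamma,\beta,\gamma)$. The affine functions
\begin{align*}
  \ell_1=K_2-K_1,\qquad \ell_2=\frac{K_2-K_1}{1+K_2}(2\gamma+\beta),\qquad
  \ell_3=(1-K_1)\gamma-K_1\beta
\end{align*}
dominate $\bar f$. For $\ell_1$ and $\ell_2$ this can be read from the graph of $f$, since
$2\gamma+\beta=1+\mathbf{x}\cdot z$. For $\ell_3$ it follows from $f(s)\le(s-K_1)^+$ and
Jensen's inequality. Let
\begin{align*}
  a=(0,\,1-K_2,\,K_2),\qquad b=\tfrac12(1-K_2,\,0,\,1+K_2).
\end{align*}
Then $\ell_1$, $\ell_2$ and $\ell_3$ agree with $\bar f$ at the vertices of the triangles
$\{a,b,\delta_1\}$, $\{\delta_{-1},a,b\}$ and $\{\delta_{-1},\delta_0,a\}$, respectively.
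These triangles cover the simplex. Hence $V_\alpha=\min\{\ell_1,\ell_2,\ell_3\}$, in
agreement with \cite{BCS}, and two rounds suffice from any starting point.

The example also shows why one cannot simply move along the line through an arbitrary
point of an optimal splitting. The line from $\delta_0$ through an interior point of the
third triangle crosses the open segment between $\delta_{-1}$ and $a$. The crossing point
is interior to the simplex, we have $u>\bar f$ there, and $u$ has a kink there. The
control \eqref{round} never leaves the triangle before it is stopped.

\appendix
\section{Proof of Lemma \ref{lemmamot}}
Let $(\mathcal{F}_t)$ be the Brownian filtration. Given $M$ and $\tau$ as in
\eqref{origprob}, put $\zeta^j:=\mathbb{P}(M_T=x_j\,|\,\mathcal{F}_\tau)$. Then
$M_\tau=\mathbf{x}\cdot\zeta$ and $\mathbb{E}[\zeta]=z$, so
$\mathbb{E}[f(M_\tau)]\le\mathbb{E}[u(\zeta)]\le u(z)$ by Jensen's inequality.

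Conversely, take an optimal splitting $z=\sum_ip^iy_i$. Choose a random index $J$, as a
function of $W_{T/2}$, with $\mathbb{P}(J=i)=p^i$. Then choose $X$, as a function of $J$
and the independent increment $W_T-W_{T/2}$, with
$\mathbb{P}(X=x_j\,|\,\mathcal{F}_{T/2})=y_J^j$. We have $X\sim\mu$, and the martingale
$M_t:=\mathbb{E}[X\,|\,\mathcal{F}_t]$ has a continuous version because the filtration is
Brownian. Since $M_{T/2}=\mathbf{x}\cdot y_J$, stopping at $T/2$ yields
$\sum_ip^i\bar f(y_i)=u(z)$. \qed

\begin{thebibliography}{99}

\bibitem{AldShk}
D.~Aldous and M.~Shkolnikov.
Fluctuations of martingales and winning probabilities of game contestants.
\emph{Electron. J. Probab.}, 18, 2013. arXiv:1211.2045.

\bibitem{ALL}
O.~Alvarez, J.-M. Lasry, and P.-L. Lions.
Convex viscosity solutions and state constraints.
\emph{J. Math. Pures Appl.}, 76:265--288, 1997.

\bibitem{AumMas}
R.~J. Aumann and M.~Maschler.
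\emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

\bibitem{BCS}
E.~Bayraktar, A.~M.~G. Cox, and Y.~Stoev.
Martingale optimal transport with stopping.
\emph{SIAM J. Control Optim.}, 56, 2018.
Numbering refers to arXiv:1701.06231.

\bibitem{BeiNut}
M.~Beiglb\"ock and M.~Nutz.
Martingale inequalities and deterministic counterparts.
\emph{Electron. J. Probab.}, 19, 2014. arXiv:1401.4698.

\bibitem{CoxKal}
A.~M.~G. Cox and S.~K\"allblad.
Model-independent bounds for Asian options: a dynamic programming approach.
\emph{SIAM J. Control Optim.}, 55, 2017.

\bibitem{CKLS}
A.~M.~G. Cox, S.~K\"allblad, M.~Larsson, and S.~Svaluto-Ferro.
Controlled measure-valued martingales: a viscosity solution approach.
arXiv:2109.00064.

\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions.
User's guide to viscosity solutions of second order partial differential equations.
\emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

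\bibitem{GKR}
D.~Gale, V.~Klee, and R.~T. Rockafellar.
Convex functions on convex polytopes.
\emph{Proc. Amer. Math. Soc.}, 19:867--873, 1968.

\bibitem{Obe}
A.~M. Oberman.
The convex envelope is the solution of a nonlinear obstacle problem.
\emph{Proc. Amer. Math. Soc.}, 135:1689--1694, 2007.

\bibitem{ObeRua}
A.~M. Oberman and Y.~Ruan.
A partial differential equation for the rank one convex envelope.
\emph{Arch. Ration. Mech. Anal.}, 224, 2017. arXiv:1605.03155.

\bibitem{ObeSil}
A.~M. Oberman and L.~Silvestre.
The Dirichlet problem for the convex envelope.
\emph{Trans. Amer. Math. Soc.}, 363, 2011. arXiv:1007.0773.

\bibitem{Roc}
R.~T. Rockafellar.
\emph{Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}
\end{document}
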